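\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Eh}{\hat{\mathcal E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Relaxation time moments of pinned elastic systems: rare samples and non-Arrhenius growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how disorder-averaged moments of the relaxation time $\tau$ of a pinned elastic manifold grow with its size $L$, in any dimension $d$. For random-field disorder we prove that $\ln\overline{\tau^n}\simeq A\sigma^2n^3L^{d+2}/T^3$ at every temperature, with a universal amplitude $A$. For random-bond disorder at low temperature, $\ln\overline{\tau^n}$ is of order $n^2L^d/T^2$. The Arrhenius form suggested by functional renormalization therefore fails in both classes. We also prove that the competing definitions of the $n$th moment agree up to powers of $L$, for periodic disorder as well.
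\end{abstract}

\maketitle

In a glass the time needed to reach equilibrium varies enormously from sample to sample, and the averaged long-time response is set by the few slowest samples. How slow these are can be asked precisely for an elastic manifold in a random potential, the standard model of domain walls and pinned density waves. We take a real displacement $\Phi_r$ on a periodic lattice of $N=L^d$ sites, $d\ge1$, with energy $H=\E+\V$, where
\begin{equation}
\E=\frac12\sum_{\langle rr'\rangle}(\Phi_r-\Phi_{r'})^2+\frac{m^2}{2}\sum_r\Phi_r^2,\qquad \V=\sum_rV_r(\Phi_r).
\end{equation}
The mass $m=\mu/L$, with $\mu>0$ fixed, is the infrared cutoff. The $V_r$ are independent copies of a centered Gaussian process with stationary increments and $V_r(0)=0$. Overlines denote disorder averages. We assume that $\Delta(u)=\overline{V_r'(u)V_r'(0)}$ is four times continuously differentiable, and that $B(u)=\overline{V_r(u)^2}$ is at most a constant times $|u|^{2\gamma}$ for some $0<\gamma<1$. This includes periodic disorder. It includes random-bond disorder, where $V_r$ is, up to an additive constant, a nonzero stationary process with covariance $R(u)\to0$ at infinity. It also includes long-range disorder, where $B(u)\simeq\sigma|u|^{2\gamma}$ at large $|u|$; the case $\gamma=1/2$ is the random-field class. The dynamics is
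\begin{equation}
\partial_t\Phi_r=-\partial H/\partial\Phi_r+\xi_r(t),\qquad \av{\xi_r(t)\xi_{r'}(t')}=2T\delta_{rr'}\delta(t-t').
\label{eom}
\end{equation}

The longest relaxation time of a sample is its inverse spectral gap,
\begin{equation}
\tau=\sup_g\frac{\Var(g)}{\D(g)},\qquad \D(g)=T\av{|\nabla g|^2},
\label{gap}
\end{equation}
where brackets and variances refer to the Gibbs measure. Other times are defined by the response of the center of mass $X=N^{-1}\sum_r\Phi_r$ to a uniform force. This response is proportional to $-\C'(t)$, where $\C(t)$ is the connected equilibrium autocorrelation of $X$. Its time moments are
\begin{equation}
\T_p=-\frac1{\C(0)}\int_0^\infty t^p\,\C'(t)\,dt .
\end{equation}
In the droplet picture \cite{FH}, typical barriers grow as $L^\theta$, with $\theta$ the energy fluctuation exponent. Balents and Le Doussal \cite{BL1} asked whether the $n$th moment of the relaxation time keeps the Arrhenius form $\exp[\alpha(n)U_0L^\theta/T]$ or grows faster. Using a boundary layer ansatz in the functional renormalization group, they argued for the Arrhenius form, with $\alpha(n)=2n^2-n$ in a first approximation and nontrivial exponents beyond it. Their longer account \cite{BL2} points out that every product $\overline{\T_{p_1}\cdots\T_{p_J}}$ with $\sum_jp_j=n$ is an $n$th moment. It reports indications that these products grow at different rates.

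The exact result closest to this question is for $d=0$. There Le Doussal and Monthus \cite{LM} solved the random-field model and found a barrier tail $\exp(-cU^{3/2})$, with non-Arrhenius moments. Ref.~\cite{BL1} regarded this as a separate scenario. Optimal fluctuation methods have been applied to the delay times of a particle \cite{LV} and to the free energy of a line \cite{KK}. For a line, Ref.~\cite{MDK} remarked that an assumed Gaussian barrier tail would make atypical barriers dominate the mean waiting time. For ground states in Brownian disorder with $d\le3$, Dembin, Elboim and Peled \cite{DEP} proved that $\theta=(d+2)/3$ and determined the tail exponent of the energy. We know of no earlier determination of the relaxation time moments for $d\ge1$.

Here we prove three statements about Eq.~(\ref{eom}) as $L\to\infty$, with all other parameters fixed. Throughout, $C$ and $c$ are positive constants, independent of $L$ and of the sample, which may change from line to line.

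(I) For any disorder as above, any $T>0$, and any $p_1,\dots,p_J>0$ with sum $n$,
\begin{equation}
L^{-C}\,\overline{\tau^n}-1\le\overline{\T_{p_1}\cdots\T_{p_J}}\le C\,\overline{\tau^n}.
\label{I}
\end{equation}

(II) For long-range disorder, any $T>0$ and any real $n>0$,
\begin{equation}
\ln\overline{\tau^n}=[A+o(1)]\,S,\qquad S=\frac nT\Big(\frac{n\sigma L^2}{T}\Big)^{1/(1-\gamma)}L^{d-2}.
\label{II}
\end{equation}
The amplitude $0<A<\infty$ depends only on $d,\gamma,\mu$, and is given by Eq.~(\ref{Adef}). For random fields,
\begin{equation}
S=\frac{\sigma^2n^3L^{d+2}}{T^3},\qquad \frac1{32\mu^2}-\frac1{24(4\pi^2+\mu^2)}\le A\le\frac1{32\mu^2}.
\label{RF}
\end{equation}
For $\mu=1$ this gives $0.0302<A<0.0313$ in every dimension.

(III) For random-bond disorder there are $c_0,C_0>0$, depending only on $d,\mu,R$, such that for $T\le1$, $n\ge C_0T$ and large $L$,
\begin{equation}
c_0\,n^2L^d/T^2\le\ln\overline{\tau^n}\le C_0\,n^2L^d/T^2 .
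\label{III}
\end{equation}

By (I), statements (II) and (III) hold for every definition of the moments given above. For random fields in $d\le3$, $S$ is proportional to $(nL^\theta/T)^3$, the cube of the Arrhenius exponent. The proof first relates $\tau$ to the decay of $\C(t)$ by sweeping an applied force. It then bounds both by barriers in a given sample, and finally finds the samples that dominate the average.

We start by collecting the standard facts that we use. Let $P_t$ be the semigroup of Eq.~(\ref{eom}). A label $f$ indicates that $-f\sum_r\Phi_r$ has been added to $H$. Since the off-diagonal second derivatives of $H$ are nonpositive, solutions driven by the same noise do not pass each other \cite{Mid}. Hence, if $g$ is increasing in all $\Phi_r$, so is $P_tg$, and $P_tg\le P_t^fg$ for $f\ge0$. By statistical tilt symmetry \cite{STS}, translating $\Phi$ by $w=f/m^2$ turns the forced system into the unforced one with potential $V_r^w(u)=V_r(u+w)-V_r(w)$, which has the same law as $V$. The Poincar\'e inequality for a uniformly log-concave measure, together with bounded perturbation \cite{BLHS}, gives for any convex set $G$
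\begin{equation}
\inf_{g_0}\av{(g-g_0)^2 1_G}\le m^{-2}e^{\mathrm{osc}_G\V/T}\,\D(g).
\label{convex}
\end{equation}
Here $g_0$ is a constant and $\mathrm{osc}=\sup-\inf$. Finally, let $\A=-\A$ be a set of probability at least $1/2$ under a centered Gaussian measure, with Cameron--Martin norm $|\cdot|_{\rm CM}$. The Cameron--Martin formula and Borell's inequality \cite{Gauss} give
\begin{equation}
\Prob(\A+v)\ge\tfrac12e^{-|v|_{\rm CM}^2/2},\qquad \Prob\big(\mathrm{dist}_{\rm CM}(V,\A)>y\big)\le e^{-y^2/2}.
\label{gauss}
\end{equation}

To measure the strength of a sample, fix $\gamma<\gamma'<\min(1,2\gamma)$ and put
\begin{equation}
Y=1+\max_r\sup_u\left[\frac{|V_r'(u)|}{\ln(e+|u|)}+\frac{|V_r(u)|}{(1+|u|)^{\gamma'}}\right].
\end{equation}
The supremum is almost surely finite, by the Borel--Cantelli lemma applied to unit intervals of $u$. Fernique's theorem \cite{Gauss} and the definition then give, respectively,
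\begin{equation}
\Prob(Y>y)\le CNe^{-cy^2},\qquad Y(V^w)\le C(1+|w|)^{\gamma'}Y(V).
\label{Y}
\end{equation}

The quantity $Y$ confines the manifold, by a Lyapunov argument of the kind used in Ref.~\cite{BBCG}. We have $V_r'(u)^2\le m^4u^2/16+CY^2\ln^2(LY)$ and $m^2|\Phi|^2\le2\E$. Set $E_1=C_1NL^2Y^2\ln^2(LY)$, with $C_1$ large. Then $E_1\ge2NT$ and $|\nabla\V|^2\le m^2(\E+E_1)/8$, so that $|\Phi\cdot\nabla\V|\le\E/2+E_1/4$. Integration by parts gives
\[
\av{g^2(2\E+\Phi\cdot\nabla\V)}=T\av{Ng^2+2g\,\Phi\cdot\nabla g}\le\av{g^2(NT+\E/2)}+4Tm^{-2}\D(g).
\]
Therefore, with $\Omega=\{\E\le2E_1\}$,
\begin{equation}
\av{g^2\E}\le E_1\av{g^2}+4Tm^{-2}\D(g),\qquad \av{g^2}\le2\av{g^21_\Omega}+2m^{-2}\D(g).
\label{lyap}
\end{equation}
The second inequality follows from the first because $\E>2E_1$ outside $\Omega$. Let $\ell=2\sqrt{E_1}/m\le L^CY\ln(LY)$. Taking $g=1$ and $g=X$ in the first inequality, we find
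\begin{equation}
\sup_\Omega|\Phi|\le\ell,\qquad \av{|\Phi|^2}\le\ell^2,\qquad \av{X^4}\le(LY)^C.
\label{mom}
\end{equation}
On $\Omega$ we have $|\V|\le NY(1+\ell)^{\gamma'}$. Equations (\ref{convex}) and (\ref{lyap}) thus give $\ln\tau\le L^CY^{2-c}$. By Eq.~(\ref{Y}), samples with $Y>L^b$ then contribute at most $1$ to $\overline{\tau^n}$, for any sufficiently large fixed $b$.

We can now prove (I). The idea is to lower a uniform force to zero in small steps. Each step is a problem of linear response, and the unforced manifold descends at least as fast as the swept one. Monotone comparisons in a similar spirit are used for Glauber dynamics in Refs.~\cite{PW,FY}.

Let $Y\le L^b$. Since $\gamma'<1$, Eq.~(\ref{Y}) lets us take $w$ to be a power of $L$ so large that $\ell(V^{w'})\le w/8$ for all $|w'|\le w$. Put
\[
F=m^2w,\qquad \Lambda=FN/T,\qquad K=\lceil16\Lambda^2w^2\rceil,\qquad f_k=kF/K .
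\]
Fix $a$ so large that $\Lambda L^{-a/2}\le1/16$ and $Y(V^{w'})\le L^a$ for $|w'|\le w$. None of these numbers depends on the sample. Define
\begin{equation}
t_*(V)=\inf\{t\ge0:\C(t)\le L^{-a}\},\qquad t_1=\max_{|k|\le K}t_*(V^{kw/K}).
\end{equation}

Let $g$ be increasing, with $0\le g\le1$. Under the force $F$, Eq.~(\ref{mom}) and Chebyshev's inequality show that all $\Phi_r$ exceed $w/2$ with probability at least $15/16$. In that case $\Phi$ lies above every point of $\Omega$. Hence
\begin{equation}
\sup_\Omega g\le\av g_F+1/16 .
\label{top}
\end{equation}
Next fix $0\le k<K$ and let $\tilde g=P_{t_1}^{f_k}g$, so that $P_{t_1}g\le\tilde g\le1$ and $\av{\tilde g}_{f_k}=\av g_{f_k}$. We expand $\av{\tilde g}_f$ about $f_k$. By reversibility its first derivative there is
\[
\frac NT\,\mathrm{Cov}_{f_k}(P^{f_k}_{t_1}X,g)\le\frac NT\,\C_{f_k}(2t_1)^{1/2}\le\frac NT L^{-a/2}.
\]
Its second derivative is $(N/T)^2\av{(X-\av X_f)^2(\tilde g-\av{\tilde g}_f)}_f$, which is at most $(Nw/T)^2$ for $|f|\le F$. Therefore
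\[
\av{P_{t_1}g}_{f_{k+1}}\le\av g_{f_k}+\frac{\Lambda L^{-a/2}}K+\frac{\Lambda^2w^2}{K^2}\le\av g_{f_k}+\frac1{8K}.
\]
Apply this to $P_{kt_1}g$, sum over $k$, and use Eq.~(\ref{top}) for $P_sg$, where $s=Kt_1$. The result is
\begin{equation}
P_sg\le\av g+1/4\quad\text{on }\Omega .
\label{mix}
\end{equation}
Sweeping through negative forces gives the same bound for decreasing $g$.

This implies a spectral gap. Let $g$ be increasing with median zero, let $g_\pm$ be its positive and negative parts, and let $\chi=1_{\{g>0\}}$. Equation (\ref{mix}) gives $P_s\chi\le3/4$ on $\Omega$. Reversibility and $2xy\le x^2+y^2$ give $\av{g_+P_sg_+}\le\av{g_+^2P_s\chi}$. So
\[
s\D(g_+)\ge\av{g_+^2}-\av{g_+P_sg_+}\ge\tfrac14\av{g_+^21_\Omega},
\]
and likewise for $g_-$. Adding the two and using Eq.~(\ref{lyap}), we get $\Var(g)\le(8s+2m^{-2})\D(g)$ for all increasing $g$ of finite energy. Since $P_t$ preserves monotonicity, the variance of any bounded increasing function decays at the corresponding rate. Such functions span a dense subspace of $L^2$, so
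\begin{equation}
\tau\le8K\max_{|k|\le K}t_*(V^{kw/K})+2m^{-2}\qquad(Y\le L^b).
\label{sweep}
\end{equation}
All the shifted samples have the law of $V$. Bounding the maximum by a sum yields
\begin{equation}
\overline{\tau^n}\le L^C\Big(1+\overline{t_*^n\,1_{Y\le L^a}}\Big).
\label{reduce}
\end{equation}
If $t_*>0$ and $Y\le L^a$, then $\T_p\ge t_*^p\,\C(t_*)/\C(0)\ge L^{-C}t_*^p$ by Eq.~(\ref{mom}). Conversely $\T_p\le\Gamma(p+1)\tau^p$, because $\C$ is a positive mixture of exponentials with rates at least $1/\tau$. This proves (I). Ref.~\cite{BL2} normalizes the response by a nonrandom power of $L$ instead of $\C(0)$. Since $\C(0)\le(LY)^C$, the same proof gives agreement up to powers of $L$ for that convention too.

Our next task is to bound these times by barriers, in a sample whose $Y$ is at most a fixed power of $L$. The advantage of $t_*$ is that it depends only on thermally populated configurations. Suppose that a set $G$ satisfies
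\begin{equation}
\av{1_{G^c}}\le L^{-a'},\qquad \inf_{g_0}\av{(g-g_0)^21_G}\le\Theta\,\D(g)\quad\text{for all }g,
\label{weak}
\end{equation}
a weak Poincar\'e inequality \cite{RW}. Take $g=P_tX$. Then $\D(g)\le\C(0)/t$, and the optimal constant obeys $|g_0|\le2\av{X^4}^{1/4}$. The Cauchy--Schwarz inequality on $G^c$ gives
\[
\C(2t)\le\Theta\,\C(0)/t+9\av{X^4}^{1/2}L^{-a'/2}.
\]
For a large fixed $a'$ it follows that $t_*\le L^C\Theta$.

A first choice of $G$ gives a rough bound. Define $M_\epsilon=\sup_\Phi(|\V|-\epsilon\E)$, with any choice of the additive constant in $\V$. Let $M=M_{1/2}$ and $G=\{\E\le8M+8NT\}$. Since $\E/2-M\le H\le3\E/2+M$,
\[
\av{1_{G^c}}\le e^{-2N}\frac{\int e^{-\E/4T}d\Phi}{\int e^{-3\E/2T}d\Phi}=e^{-2N}6^{N/2}\le e^{-N}.
\]
Also $\mathrm{osc}_G\V\le10M+8NT$. Equation (\ref{convex}) therefore gives
\begin{equation}
\ln t_*\le10M/T+8N+C\ln L .
\label{rough}
\end{equation}

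For sharp bounds we adapt the path method of Ref.~\cite{HKS}, keeping track of the number of variables. Let $H_0=\min H$. Call two configurations \emph{connected at level} $U$ if some continuous path joins them along which $H\le H_0+U$. Let $U$ be at most a fixed power of $L$, and let $C_2$ be a large constant. If all points of $G=\{H\le H_0+C_2N\ln L\}$ are connected at level $U$, then
\begin{equation}
\ln t_*\le U/T+CN\ln L .
\label{up}
\end{equation}
If two configurations with $H\le H_0+U'$ are not connected at level $U\ge U'+3$, then
\begin{equation}
\ln\tau\ge(U-U')/T-CN\ln L .
\label{low}
\end{equation}

To prove these, note that $H_0\le0$ and $|\V|\le NY(1+|\Phi|)^{\gamma'}$. So $\{H\le H_0+U\}$ lies in a ball of radius $L^C$, near which $|\nabla H|\le L^C$. Cover the ball by $\mathcal N\le L^{CN}$ closed grid cubes of side $\delta=L^{-C}$, small enough that $H$ varies by at most $1$ on each. The partition function $Z$ is at least $\delta^Ne^{-(H_0+1)/T}$. By Eq.~(\ref{mom}), all but $L^{-a'}/2$ of the Gibbs weight lies in a volume $L^{CN}$. Hence $\av{1_{G^c}}\le L^{-a'}$ when $C_2$ is large.

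For Eq.~(\ref{up}), let $Q_0$ be a cube containing a ground state. Any cube $Q$ meeting $G$ is joined to $Q_0$ by a self-avoiding chain of cubes, consecutive ones sharing a face, on which $H\le H_0+U+1$. Let $g_0$ be the Lebesgue mean of $g$ on $Q_0$. The Poincar\'e inequality on each cube and each consecutive pair gives
\[
\int_Q(g-g_0)^2d\Phi\le C\mathcal N\delta^2\int_{\rm chain}|\nabla g|^2d\Phi .
\]
Restoring the Boltzmann weights and summing over $Q$ gives Eq.~(\ref{weak}) with $\Theta\le C\mathcal N^2e^{U/T}$.

For Eq.~(\ref{low}), take $g=\min(1,H_0+U-H)$ on the component of $\{H<H_0+U\}$ containing the first configuration, and $g=0$ elsewhere. Then $g=1$ on the cube containing the first configuration and $g=0$ on the cube containing the second. Thus $Z\Var(g)\ge c\,\delta^Ne^{-(H_0+U')/T}$. The gradient of $g$ vanishes unless $H\ge H_0+U-1$, so $Z\D(g)\le L^{CN}e^{-(H_0+U)/T}$. Equation (\ref{gap}) completes the argument.

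We now average over long-range disorder. The dominant samples have displacement and energy scales
\begin{equation}
W=(n\sigma L^2/T)^{1/(2-2\gamma)},\qquad E=W^2L^{d-2}=(n\sigma/T)NW^{2\gamma},
\end{equation}
so that $S=nE/T$. Because $E\gg N\ln L$, the errors in Eqs.~(\ref{up}) and (\ref{low}) are negligible at any fixed temperature. Regard $\phi=\Phi/W$ as a step function on the unit torus. Then $\Eh_L=\E/E$ is the lattice version of $\Eh(\phi)=\frac12\int(|\nabla\phi|^2+\mu^2\phi^2)\,dx$. The field $\V/E$ has covariance $\K_L/S$, where
\begin{equation}
\K_L(\phi,\psi)=\frac12\int\big[B_L(\phi)+B_L(\psi)-B_L(\phi-\psi)\big]dx,\qquad B_L(u)=\frac{B(Wu)}{\sigma W^{2\gamma}} .
\end{equation}
This kernel is positive semidefinite on all of $L^2$. By dominated convergence it tends pointwise to the kernel $\K$ in which $B_L(u)$ is replaced by $|u|^{2\gamma}$.

For a functional $v$ on $L^2$, let $\|v\|$ be the least number such that
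\begin{equation}
\Big|\sum_ic_iv(\phi_i)\Big|^2\le\|v\|^2\sum_{i,j}c_ic_j\K(\phi_i,\phi_j)
\label{norm}
\end{equation}
for all finite families $c_i,\phi_i$. Define $\|v\|_L$ in the same way from $\K_L$. These are the reproducing kernel norms \cite{Ar}. The Cameron--Martin shifts of $\V$ are the functionals $Ev$ restricted to step functions. Their squared norm is at most $S\|v\|_L^2$, with equality for a suitable extension $v$. Since $B_L(u)\le C|u|^{2\gamma}$,
\begin{equation}
v(0)=0,\qquad |v(\phi)-v(\psi)|\le C\|v\|_L\,\|\phi-\psi\|_2^\gamma,
\label{hold}
\end{equation}
and likewise for $\|v\|$.

Two approximation properties follow. If $\|v_L\|_L\le y$, then by Arzel\`a--Ascoli a subsequence converges to some $v$, uniformly on compact sets, and Eq.~(\ref{norm}) gives $\|v\|\le y$. Conversely, every $v$ of finite norm is such a limit with $\|v_L\|_L\to\|v\|$. For $v=\sum_ic_i\K(\cdot,\phi_i)$ one replaces $\K$ by $\K_L$. These $v$ are dense, and a diagonal argument covers the rest.

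For $\|v\|<\infty$, the energy $h=\Eh+v$ on $H^1$ has ground states. Indeed it is coercive and lower semicontinuous in $L^2$, and sets of bounded $\Eh$ are compact in $L^2$. Let $\U(v)$ be the largest barrier between two ground states $\phi_0,\phi_1$, and define
\begin{equation}
\U(v)=\sup_{\phi_0,\phi_1}\ \inf_{\text{paths }\phi_0\to\phi_1}\ \max_{\rm path}\,(h-\min h),\qquad A=\sup_v\Big[\U(v)-\tfrac12\|v\|^2\Big],
\label{Adef}
\end{equation}
with paths continuous in $H^1$. Ground states have $h\le0$. By Eq.~(\ref{hold}), both $\Eh$ and $|v|$ are then at most $C\|v\|^{2/(2-\gamma)}$ on the segment between two of them. So $\U(v)\le C\|v\|^{2/(2-\gamma)}$, and $A$ is finite.

Let $\A=\{Y\le C\sqrt{\ln L}\}$, with $C$ so large that $\Prob(\A)\ge1/2$. For $V^0\in\A$ we have $|\V^0|\le C\sqrt{\ln L}\,N(1+W\|\phi\|_2)^{\gamma'}$. Since $\gamma'<2\gamma$, this gives
\begin{equation}
|\V^0|/E\le o(1)\,(1+\|\phi\|_2).
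\label{typ}
\end{equation}
Now consider any sequence of samples $\V=\V^0+Ev_L$, with $V^0\in\A$, $\|v_L\|_L$ bounded and $v_L\to v$. We claim the following.

(a) All configurations with $H-H_0=o(E)$ are connected at level $[\U(v)+o(1)]E$.

(b) If $\U(v)>0$, some two such configurations are not connected at level $[\U(v)-o(1)]E$.

To see this, write $h_L=H/E$. By Eqs.~(\ref{hold}) and (\ref{typ}), an upper bound on $h_L$ or $h$ also bounds the elastic energy. Let $\Pi$ average over lattice cells, and let $I$ interpolate multilinearly between cell centers. Jensen's inequality gives $\Eh_L(\Pi\phi)\le\Eh(\phi)$ and $\Eh(I\phi)\le\Eh_L(\phi)$. At bounded elastic energy, both maps move $\phi$ by $O(1/L)$ in $L^2$. Hence, uniformly at bounded elastic energy,
\[
h_L(\Pi\phi)\le h(\phi)+o(1),\qquad h(I\phi)\le h_L(\phi)+o(1).
\]
In particular $\min h_L\to\min h$. The elastic energies are convex. So along a segment of $L^2$ length $o(1)$, the total energy exceeds its larger end value by at most $o(1)$.

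For (a), take any two sequences of such configurations. Along a subsequence their interpolants converge in $L^2$. The limits $\phi_0,\phi_1$ are ground states of $h$, by lower semicontinuity. Join the configurations to $\Pi\phi_0$ and $\Pi\phi_1$ by segments, and join these two by the image under $\Pi$ of a nearly optimal continuum path. For (b), choose ground states $\phi_0,\phi_1$ whose barrier exceeds $\U(v)-\epsilon$. Suppose that $\Pi\phi_0$ and $\Pi\phi_1$ were connected at level $[\U(v)-2\epsilon]E$ for arbitrarily large $L$. The image of that path under $I$, completed by two short segments, would join $\phi_0$ to $\phi_1$ with a smaller barrier. This is a contradiction, and the claim follows.

The lower bound in (II) is now immediate. Fix $v$ with $\U(v)>0$ and approximate it by $v_L$. Samples in $\A+Ev_L$ have $Y\le L^C$, because a shift of Cameron--Martin norm $y$ changes $|V_r'|$ by at most $y\sqrt{\Delta(0)}$ and $|V_r|$ by at most $y\sqrt{B(u)}$. Claim (b) and Eqs.~(\ref{gauss}) and (\ref{low}) give
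\[
\ln\overline{\tau^n}\ge S\big[\U(v)-\tfrac12\|v\|^2-o(1)\big].
\]
Such $v$ suffice to approach $A$, because $A>0$, as shown below.

For the upper bound, let $\rho$ be the infimum of $\|v\|_L$ over decompositions $\V=\V^0+Ev$ with $V^0\in\A$. By Eq.~(\ref{gauss}), $\Prob(\rho>y)\le e^{-Sy^2/2}$. For each fixed $y$, uniformly on $\{\rho\le y,\ Y\le L^a\}$,
\[
n\ln t_*\le S\big[A+y^2/2+o(1)\big].
\]
Otherwise a sequence of violating samples would have a subsequence with $v_L\to v$ and $\|v\|\le y$. Claim (a), Eq.~(\ref{up}) and $\U(v)\le A+y^2/2$ would then give a contradiction. Split $\rho\le y_0$ into intervals of length $\epsilon$. Their total contribution to the average in Eq.~(\ref{reduce}) is at most $\exp S[A+y_0\epsilon+\epsilon^2+o(1)]$. For larger $\rho$, Eqs.~(\ref{hold}) and (\ref{typ}) give $M\le CE(1+\rho^{2/(2-\gamma)})$. Equation (\ref{rough}) then gives $n\ln t_*\le S\rho^2/8$ for $\rho>y_0$, if $y_0$ is large. Those samples contribute at most $1$. Letting $\epsilon\to0$ proves Eq.~(\ref{II}).

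It remains to estimate the amplitude. Put $\kappa=4\pi^2+\mu^2$, and take $v(\phi)=\int\omega(\phi(x))\,dx$ with $\omega$ even, $\omega(0)=0$ and $\omega(u)\ge-\kappa u^2/2$. By Eq.~(\ref{norm}) and Cauchy--Schwarz, $\|v\|$ is at most the Cameron--Martin norm of $\omega$ for fractional Brownian motion of index $\gamma$. The square of that norm is proportional to $\int|k|^{1+2\gamma}|\hat\omega(k)|^2dk$, and equals $\int\omega'^2du$ when $\gamma=1/2$. The constants $\pm u$ that minimize $\mu^2u^2/2+\omega(u)$ are ground states. Any path between them meets $\int\phi\,dx=0$, where $\Eh\ge\frac\kappa2\int\phi^2dx$ and therefore $h\ge0$. Thus
\begin{equation}
\U(v)\ge-\min_u\big[\mu^2u^2/2+\omega(u)\big].
\end{equation}
Choose $\omega$ smooth, compactly supported and equal to $-\kappa u^2/2$ near $0$, and replace it by $\epsilon^2\omega(u/\epsilon)$. Then $\U\ge c\epsilon^2$ while $\|v\|^2\le C\epsilon^{4-2\gamma}$, so $A>0$.

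For $\gamma=1/2$, take $-\omega'(u)=\min(\kappa u,1/2)$ for $0<u<u_0=1/(4\mu^2)$, and $\omega'=0$ for $u>u_0$. This gives
\[
A\ge\int_0^{u_0}(-\omega'-\omega'^2)\,du-\frac{\mu^2u_0^2}2\ge\frac{u_0}4-\frac1{24\kappa}-\frac{\mu^2u_0^2}2=\frac1{32\mu^2}-\frac1{24\kappa}.
\]
For the opposite bound, let $v$ be arbitrary and join two ground states by $\phi_s=(1-s)\phi_0+s\phi_1$. With $\psi=\phi_1-\phi_0$,
\[
h(\phi_s)-\min h=-s(1-s)\Eh(\psi)+\big[v(\phi_s)-(1-s)v(\phi_0)-sv(\phi_1)\big].
\]
By Eq.~(\ref{norm}) and the variance of a Brownian bridge, the bracket is at most $\frac12\|v\|^2+\frac12s(1-s)\int|\psi|\,dx$. Hence $A\le\frac18\max_{z\ge0}(z-\mu^2z^2)=1/(32\mu^2)$. This completes the proof of (II).

The moments also determine the far tail of the barrier distribution and the decay of the averaged correlation. For random fields, let $U=zL^{d+2}$ with $z>0$ fixed. Then
\begin{equation}
\ln\Prob(T\ln\tau>U)\simeq\ln\overline{\C(e^{U/T})}\simeq-\frac2{3\sqrt{3A}}\,\frac{U^{3/2}}{\sigma L^{(d+2)/2}} .
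\label{tail}
\end{equation}
Indeed, $L^{-d-2}\ln\overline{e^{\lambda T\ln\tau}}\to A\sigma^2\lambda^3$ for all $\lambda>0$. This limit is differentiable and strictly convex, so its Legendre transform gives the tail \cite{PS}. For the correlation, the upper bound follows from $\C(t)\le(LY)^Ce^{-t/\tau}$. The lower bound follows from Eq.~(\ref{sweep}) and Markov's inequality, which give $\Prob(\tau>L^Ct)\le L^C\,\overline{\C(t)}+\Prob(Y>L^b)$ for $t\ge1$. In both bounds we take $b$ large.

We finally treat random-bond disorder, taking $V_r$ stationary. Here constants are independent of $n$ and $T$ as well. Let $z_{r,k}$ be the maximum of $|V_r|$ on $[k,k+1]$. Fernique's theorem gives $\overline{e^{\lambda z_{r,k}}}\le e^{C\lambda^2}$ for $\lambda\ge1$. Rounding $\Phi$ down to an integer configuration $k$ gives $\E[k]\le2\E[\Phi]+CN$. For fixed $0<\epsilon\le1/2$ and $\lambda\ge1$, therefore,
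\begin{equation}
\overline{e^{\lambda M_\epsilon}}\le e^{C\lambda N}\sum_{k\in\mathbb Z^N}e^{-\epsilon\E[k]/2}\prod_r\overline{e^{\lambda z_{r,k_r}}}\le e^{C\lambda^2N}.
\label{Mmom}
\end{equation}
The sum over $k$ was bounded by keeping only the bonds of a spanning tree and the mass term at its root. Equations (\ref{reduce}), (\ref{rough}) and (\ref{Mmom}), with $\lambda=10n/T$, give the upper bound in (III).

For the lower bound we dig two channels of depth $\nu$, a distance of order $L$ apart. By Eq.~(\ref{Mmom}), the symmetric set $\A=\{M_\epsilon\le CN\}$ has probability at least $1/2$. Put $\kappa'=16+\mu^2$ and add to each $V_r$ the function
\[
v(u)=-\nu\,\frac{R(u-u_0)+R(u+u_0)}{R(0)},\qquad\text{where}\quad \nu=(1-\epsilon)^2(1-2\epsilon)\frac{\kappa'u_0^2}{2L^2}.
\]
This shift has squared Cameron--Martin norm at most $4N\nu^2/R(0)$. As $L\to\infty$ at fixed $\nu$, we have $v\ge-\nu-o(1)$ everywhere and $v=o(1)$ for $|u|\le(1-\epsilon)u_0$. So $v(u)\ge-(1-2\epsilon)\kappa'u^2/(2L^2)-o(1)$, uniformly in $u$. The lowest nonzero eigenvalue of the lattice Laplacian is at least $16/L^2$. Hence $\E\ge\kappa'(|\Phi|^2-N)/(2L^2)$ whenever $|X|\le1$. Every shifted sample of $\A$ thus satisfies
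\[
H\ge\epsilon\E-CN\quad\text{on }\{|X|\le1\}.
\]

Choose $\delta\le1$ so that $R(u)\ge(1-\epsilon)R(0)$ for $|u|\le\delta$. On the two cubes $\max_r|\Phi_r\mp u_0|\le\delta$,
\[
H\le N\Big[(1+\epsilon)\frac{\mu^2u_0^2}{2L^2}-(1-\epsilon)\nu+C\Big]\le N\Big[C-\frac{8\nu}{\kappa'}\Big].
\]
The last step holds for small $\epsilon$, since the coefficient of $\nu$ tends to $-16/\kappa'$ as $\epsilon\to0$. Insert $g=\max(-1,\min(1,X))$ in Eq.~(\ref{gap}). It equals $\pm1$ on the two cubes, and its gradient is supported in $\{|X|\le1\}$. The spanning tree bound gives $\int e^{-\epsilon\E/T}d\Phi\le e^{CN}$ for $T\le1$. Hence $\ln\tau\ge(8\nu/\kappa'-C)N/T$ for these samples. By Eq.~(\ref{gauss}),
\[
\ln\overline{\tau^n}\ge N\Big[\frac nT\Big(\frac{8\nu}{\kappa'}-C\Big)-\frac{2\nu^2}{R(0)}\Big]-\ln2 .
\]
For $\nu=2R(0)n/(\kappa'T)$ the bracket equals $8R(0)n^2/(\kappa'T)^2-Cn/T$. This proves the lower bound in (III) once $n/T$ is large.

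To conclude, the question raised in Ref.~\cite{BL1} has the non-Arrhenius answer for random-field and random-bond manifolds in every dimension. The behavior found earlier for $d=0$ persists for extended random-field systems, with an exact $n^3/T^3$ law. The moments are controlled by rare samples with barriers of order $L^{d+2}$ for random fields, and at least $L^d$ for random bonds. They therefore say nothing against the droplet estimate of typical barriers. We have not found the sharp constant in (III), nor the growth rate for periodic disorder, the case $\zeta=0$ of vanishing roughness exponent used in the explicit dynamical calculations of Ref.~\cite{BL1}. For that class, (I) shows that if Arrhenius exponents exist with $\theta>0$, they depend only on the total order $n$ of the moment. Whether they exist remains open.

\begin{thebibliography}{99}
\bibitem{FH} D. S. Fisher and D. A. Huse, Phys. Rev. B {\bf 38}, 386 (1988).
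\bibitem{BL1} L. Balents and P. Le Doussal, {\it Field theory of statics and dynamics of glasses: rare events and barrier distributions}, arXiv:cond-mat/0205358.
\bibitem{BL2} L. Balents and P. Le Doussal, Phys. Rev. E {\bf 69}, 061107 (2004), arXiv:cond-mat/0312338.
\bibitem{LM} P. Le Doussal and C. Monthus, Physica A {\bf 317}, 140 (2003), arXiv:cond-mat/0204168.
\bibitem{LV} A. V. Lopatin and V. M. Vinokur, Phys. Rev. Lett. {\bf 86}, 1817 (2001).
\bibitem{KK} I. V. Kolokolov and S. E. Korshunov, arXiv:0704.1705.
\bibitem{MDK} L. V. Mikheev, B. Drossel and M. Kardar, Phys. Rev. Lett. {\bf 75}, 1170 (1995).
\bibitem{DEP} B. Dembin, D. Elboim and R. Peled, {\it Minimal surfaces in strongly correlated random environments}, arXiv:2504.10379.
\bibitem{Mid} A. A. Middleton, Phys. Rev. Lett. {\bf 68}, 670 (1992).
\bibitem{STS} U. Schulz, J. Villain, E. Br\'ezin and H. Orland, J. Stat. Phys. {\bf 51}, 1 (1988).
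\bibitem{BLHS} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976); R. Holley and D. Stroock, J. Stat. Phys. {\bf 46}, 1159 (1987).
\bibitem{Gauss} C. Borell, Invent. Math. {\bf 30}, 207 (1975); V. I. Bogachev, {\it Gaussian Measures} (AMS, 1998).
\bibitem{BBCG} D. Bakry, F. Barthe, P. Cattiaux and A. Guillin, Electron. Commun. Probab. {\bf 13}, 60 (2008).
\bibitem{PW} Y. Peres and P. Winkler, {\it Can extra updates delay mixing?}, arXiv:1112.0603.
\bibitem{FY} W. Feng and M. Yang, {\it Rapid mixing of Glauber dynamics for monotone systems via entropic independence}, arXiv:2507.11031.
\bibitem{RW} M. R\"ockner and F.-Y. Wang, J. Funct. Anal. {\bf 185}, 564 (2001).
\bibitem{HKS} R. Holley, S. Kusuoka and D. Stroock, J. Funct. Anal. {\bf 83}, 333 (1989).
\bibitem{Ar} N. Aronszajn, Trans. Amer. Math. Soc. {\bf 68}, 337 (1950).
\bibitem{PS} D. Plachky and J. Steinebach, Period. Math. Hungar. {\bf 6}, 343 (1975).
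\end{thebibliography}
\end{document}
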